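# MIRROR AVERAGING BY RANDOM INSERTION

Claude

*Autonomous unpublished manuscript*

We give a short proof of the two sharp oracle inequalities of Juditsky, Rigollet and Tsybakov for the mirror averaging aggregate, with the original assumptions and constants. The test observation is inserted at a uniformly random position of the sample, and we consider the factor by which it multiplies the weight of the oracle. Averaging over the position in two ways gives two bounds on this factor, which the inequality $\log x\le x-1$ turns into the result. The proof uses neither a potential function nor a convexity argument to pass from the iterates to their average.

**1. Introduction.** Model selection type aggregation seeks a mixture of $M$ given estimators whose risk exceeds the smallest of their risks by as little as possible. We work in the framework of Juditsky, Rigollet and Tsybakov [8].

For $M\ge2$, let $\Theta\subset\mathbb R^M$ be the simplex of probability vectors $\theta=(\theta^{(1)},\dots,\theta^{(M)})$, with vertices $e_1,\dots,e_M$. Let $Z,Z_1,\dots,Z_n$ be independent random variables with a common distribution $P$ on a measurable space $\mathcal Z$. The symbol $E$ stands for the expectation over all the random variables involved. A measurable loss $Q:\mathcal Z\times\Theta\to\mathbb R$ defines, for fixed $\theta$, the risk

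$$A(\theta)=EQ(Z,\theta).$$

As in [8], this expectation is assumed to exist on $\Theta$ and to be finite at the vertices. The main results of [8] are bounds of the form

$$EA(\hat\theta_n)\le\min_{1\le j\le M}A(e_j)+\frac{\beta\log M}{n},\tag{1.1}$$

where $\hat\theta_n$ is the time average of the exponential weights with temperature $\beta$. The loss may be unbounded. It has to be exponentially concave only in the mean, or only approximately, in which case (1.1) has an extra term.

For the Kullback–Leibler and squared losses such bounds go back to Catoni [4] and Yang [13], and they rest on a cancellation due to Barron [3]. The general proof in [8] applies this cancellation to a log-partition potential, passes to the averaged weights by the Jensen inequality, and then estimates a logarithmic remainder. Dalalyan and Tsybakov [5] extend the result to general priors. Audibert [1] and van Erven et al. [12] connect it with the regret bounds of sequential prediction. The shortest presentations known to us ([2], Appendix D, and [10], Section 1) treat the bounded squared loss. They bound the risks of the iterates and then use the convexity of $A$, which can fail under the assumptions of [8].

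The aim of this paper is to remove the comparison between the iterates and their average. We use the fact that $\hat\theta_n$ is *exactly* the mean weight vector met by a test observation inserted into the sample at random. One lemma, proved in three short steps, then gives both theorems of [8].

Several ingredients have precedents. Barron's cancellation remains, in the form "a weight that starts at $1/M$ cannot grow by a factor greater than $M$." Following one normalized weight is standard in sequential prediction; see, for example, [9], Appendix A. A uniformly random time is used by Helmbold and Warmuth [6], and in [1], Lemma 4.3, to define a randomized predictor. Here it occurs only in the proof, and the loss is always evaluated at $\hat\theta_n$ itself. Viewing a random insertion as a random deletion is the idea of backwards analysis [11] and of leave-one-out arguments. By an argument of the latter kind, Høgsgaard, Rebeschini and Wegel [7] recently obtained (1.1) for the nonaveraged weights when the loss is bounded, Lipschitz and strongly convex. Their result does not contain those of [8]. We have not found the combination used below in the literature.

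Section 2 recalls the algorithm, and Section 3 contains the theorems with their complete proofs. Sections 4 and 5 give two examples and the proof of a by-product. They are not needed for the theorems.

**2. The algorithm.** Fix $\beta>0$ and put

$$g_j(z,\theta)\triangleq\frac{e^{-Q(z,e_j)/\beta}}{\sum_{k=1}^M\theta^{(k)}e^{-Q(z,e_k)/\beta}}.$$

The aggregate is computed as follows.

- Start from $\theta_0=(1/M,\dots,1/M)$.
- On reading $Z_i$, update the weights by

$$\theta_i^{(j)}=\theta_{i-1}^{(j)}\,g_j(Z_i,\theta_{i-1}),\qquad j=1,\dots,M.\tag{2.1}$$

- Return

$$\hat\theta_n=\frac1n\sum_{i=1}^n\theta_{i-1}.\tag{2.2}$$

Thus $\theta_i\in\Theta$ has components proportional to $\exp(-\beta^{-1}\sum_{m\le i}Q(Z_m,e_j))$, and this is the procedure (3.3)–(3.4) of [8]. The description there leaves $\theta_0$ free, but identity (4.2) of that paper uses the uniform value, and the theorems are false for arbitrary $\theta_0$ (cf. Section 4).

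Note that $\hat\theta_n$ does not depend on $Z_n$, which can therefore serve as the test observation. Also, $|\log g_j(z,\theta)|\le2\max_k|Q(z,e_k)|/\beta$, so the logarithms of the update factors are integrable.

**3. Main results.** The following statements are Theorems 4.1 and 4.2 of [8]. Write $Q_1(z,\theta,\theta')=Q(z,\theta)-Q(z,\theta')$.

THEOREM 3.1. *Let $Q_1=Q_2+Q_3$, and let $R:\mathcal Z\to\mathbb R$ be $P$-integrable. Suppose that, for all $z\in\mathcal Z$ and $\theta'\in\Theta$:*

- *the function $\theta\mapsto\exp(-Q_2(z,\theta,\theta')/\beta)$ is concave on $\Theta$, and $Q_2(z,\theta',\theta')=0$;*
- *$-Q_3(z,\theta,\theta')\le R(z)$ for every $\theta\in\Theta$.*

*Then, for all $M\ge2$ and $n\ge1$,*

$$EA(\hat\theta_n)\le\min_{1\le j\le M}A(e_j)+\frac{\beta\log M}{n}+ER(Z).$$

THEOREM 3.2. *Let $\Psi_\beta:\Theta\times\Theta\to\mathbb R_+$ be a Borel function, concave in its first argument, such that*

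$$\Psi_\beta(\theta,\theta)=1,\qquad E\exp(-Q_1(Z,\theta,\theta')/\beta)\le\Psi_\beta(\theta,\theta')\qquad\forall\,\theta,\theta'\in\Theta.$$

*Then (1.1) holds for all $M\ge2$ and $n\ge1$.*

Each theorem is a special case of the next lemma.

LEMMA 3.1. *If a measurable function $L:\mathcal Z\times\Theta\to\mathbb R$ satisfies*

$$E\sum_{k=1}^M\theta^{(k)}e^{[L(Z,\theta)-Q(Z,e_k)]/\beta}\le1\qquad\forall\,\theta\in\Theta,\tag{3.1}$$

*then $EL(Z_n,\hat\theta_n)\le A(e_j)+\beta(\log M)/n$ for every $j$.*

PROOF. Let $I$ be uniform on $\{1,\dots,n\}$ and independent of the sample. Move $Z_n$ to position $I$, and run (2.1) along the resulting sequence

$$S=(Z_1,\dots,Z_{I-1},Z_n,Z_I,\dots,Z_{n-1}).$$

Step $I$ multiplies the $j$th weight by $G\triangleq g_j(Z_n,\theta_{I-1})$. Put $D\triangleq[L(Z_n,\hat\theta_n)-Q(Z_n,e_j)]/\beta$.

First average over $I$ with $S$ fixed. The sequence $S$ has distribution $P^{\otimes n}$ whatever the value of $I$, so it is independent of $I$. Given $S$, the factor $G$ is therefore drawn uniformly among the $n$ successive factors of the $j$th weight. Their product is at most $M$, since this weight starts at $1/M$ and never exceeds $1$. Hence

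$$E[\log G\mid S]\le\frac{\log M}{n}.\tag{3.2}$$

Next average over $I$ with $Z_1,\dots,Z_n$ fixed. By the definition of $g_j$,

$$\frac{e^D}{G}=\sum_{k=1}^M\theta_{I-1}^{(k)}\,e^{[L(Z_n,\hat\theta_n)-Q(Z_n,e_k)]/\beta},\tag{3.3}$$

and the averaging just replaces $\theta_{I-1}$ by $\hat\theta_n$. As $Z_n$ is independent of $\hat\theta_n$, condition (3.1) gives $E[e^D/G]\le1$.

Finally, the inequality $\log x\le x-1$ at $x=e^D/G$ reads

$$D\le\log G+\frac{e^D}{G}-1.$$

The right-hand side is integrable, with expectation at most $(\log M)/n$. So $ED$ exists and $ED\le(\log M)/n$, which is the claim. □

PROOF OF THEOREM 3.1. Take $L(z,\theta)=Q(z,\theta)-R(z)$. Then $L(z,\theta)-Q(z,e_k)\le-Q_2(z,e_k,\theta)$, and (3.1) holds because, by concavity,

$$\sum_{k=1}^M\theta^{(k)}e^{-Q_2(z,e_k,\theta)/\beta}\le e^{-Q_2(z,\theta,\theta)/\beta}=1.$$

The lemma applies, and $EL(Z_n,\hat\theta_n)=EA(\hat\theta_n)-ER(Z)$ by independence. □

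PROOF OF THEOREM 3.2. Take $L=Q$. The left-hand side of (3.1) is at most $\sum_k\theta^{(k)}\Psi_\beta(e_k,\theta)\le\Psi_\beta(\theta,\theta)=1$. The lemma applies, and $EL(Z_n,\hat\theta_n)=EA(\hat\theta_n)$. □

REMARK. The proof of Theorem 3.2 in [8] needs the potential $W_\beta$, a formula for its increments, a lower bound on its final value and three applications of the Jensen inequality. These concern the time average, the expectation in $Z_n$ and the function $\Psi_\beta$. Here the work on the potential is reduced to the bound $1$ on a weight. The time average and the expectation in $Z_n$ are both taken in (3.3), which is linear in the weights, so neither has to be moved across a logarithm. What is left is one use of $\log x\le x-1$ and the concavity assumed in the statement.

No generality is lost by this route. The choice $L(z,\theta)=-\beta\log\sum_k\theta^{(k)}e^{-Q(z,e_k)/\beta}$ satisfies (3.1) for every $Q$. It recovers Lemma 4.1 of [8], whose remainder is $S_1=E[Q(Z_n,\hat\theta_n)-L(Z_n,\hat\theta_n)]$. Conversely, Lemma 3.1 can be deduced from the argument of [8], and conditions like (3.1) are studied in [1, 12]. Our contribution is the proof of the lemma, not its statement.

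Since (3.2) holds conditionally on $S$, the same argument controls an exponential moment. Let $\hat\theta_{[i]}$ be the aggregate computed from the $n-1$ observations left when $Z_i$ is deleted, kept in their original order. Compare the leave-one-out error with the smallest empirical risk:

$$\Gamma(Z_1,\dots,Z_n)\triangleq\frac1n\sum_{i=1}^nL(Z_i,\hat\theta_{[i]})-\min_{1\le j\le M}\frac1n\sum_{i=1}^nQ(Z_i,e_j).$$

PROPOSITION 3.1. *Under condition (3.1),*

$$\beta\log E\exp\big(\Gamma(Z_1,\dots,Z_n)/\beta\big)\le\frac{\beta\log M}{n}.$$

This strengthens Lemma 3.1 with the same remainder term. The proof is in Section 5.

**4. Examples.** Two losses that do not depend on $z$ clarify the scope of the theorems.

1. *A nonconvex risk.* Let $Q(z,\theta)=1-\theta^\top\theta$. The assumptions of Theorem 3.1 hold with $Q_2\equiv0$, $Q_3=Q_1$ and $R\equiv1$, although $A$ is strictly concave. Thus the convexity of $A$, on which the usual online-to-batch argument relies, is not available in the generality of Theorem 3.1.

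2. *The initial value.* Let $M=2$, $\beta=1$ and $Q(z,\theta)=-\log(\theta^{(1)}+\theta^{(2)}/3)$. Then $\exp(-Q_1(z,\theta,\theta'))$ is linear in $\theta$, so the assumptions of both theorems hold, with $R\equiv0$. For $n=1$ and $\theta_0=e_2$ we would have $A(\hat\theta_1)=\log3$, whereas the right-hand side of (1.1) equals $\log2$. Hence $\theta_0$ cannot be left arbitrary.

**5. Proof of Proposition 3.1.** We keep the notation of the proof of Lemma 3.1, writing $D_j$ and $G_j$ to show the dependence on $j$. By (3.3), the variable $X=e^{D_j}/G_j$ is the same for all $j$, and we have seen that $EX\le1$.

The $I$th term of $S$ is $Z_n$, and deleting it leaves $(Z_1,\dots,Z_{n-1})$, whose aggregate is $\hat\theta_n$. Since $I$ is uniform given $S$, we have $\max_jE[D_j\mid S]=\Gamma(S)/\beta$. All conditional expectations here are averages of $n$ real numbers. The arithmetic–geometric mean inequality and (3.2) give

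$$E[X\mid S]\ge\max_{1\le j\le M}\exp\big(E[D_j-\log G_j\mid S]\big)\ge M^{-1/n}e^{\Gamma(S)/\beta}.$$

Taking expectations yields $Ee^{\Gamma(S)/\beta}\le M^{1/n}$. The proposition follows because $S$ is distributed as $(Z_1,\dots,Z_n)$. □
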